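\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\cA{{\cal A}} \def\cD{{\cal D}} \def\cE{{\cal E}} \def\cH{{\cal H}}
\def\cK{{\cal K}} \def\cM{{\cal M}} \def\cO{{\cal O}} \def\cS{{\cal S}}
\def\bC{{\mathbb C}} \def\bN{{\mathbb N}} \def\bR{{\mathbb R}}
\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\d{\delta}
\def\l{\lambda} \def\o{\omega} \def\O{\Omega} \def\ve{\varepsilon}
\def\e{{\rm e}}
\newcommand{\Au}{\underline{A}}
\newcommand{\Bu}{\underline{B}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\begin{document}
\title{{\large \bf Non-triviality of Scaling Limits\\ in Algebraic Quantum Field Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract:} Several structural results of algebraic quantum field
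theory rest on the hypothesis that the theory has a non-trivial short distance
scaling limit. We prove that, in three or more spacetime dimensions, the vacuum
has a non-classical scaling limit whenever some non-trivial Wightman field is
affiliated to the local algebras. No phase space condition, energy bound or form
of asymptotic scale invariance is assumed, and the limit may be taken along sets
of scales whose logarithmic density is arbitrarily close to one. The proof is
based on a model-independent estimate which shows that the vacuum fluctuations
of a local observable cannot be carried by rare events unless they have high
energy. This estimate also yields a necessary and sufficient condition for a
general local net to have a classical scaling limit. As an application we show
that the double cone algebras of every theory with a non-trivial affiliated
Wightman field are of type III$_1$, which removes the scaling hypothesis from a
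theorem of Fredenhagen.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
There are two established ways of describing a quantum field theory in the
immediate vicinity of a spacetime point. One may magnify the neighbourhood of
the point and pass to a limiting theory on the tangent space. This idea was put
forward for pointlike fields in \cite{HNS,FH}, and Buchholz and Verch
\cite{BV1} gave it an intrinsic form for nets of operator algebras. Or one may
record the directions in momentum space in which the correlation functions fail
to decay, which leads to the microlocal spectrum condition \cite{Rad,BFK}.

Verch \cite{Ver} linked the two descriptions by means of the asymptotic
correlation spectrum, an operator algebraic version of the wavefront set. He
showed that the scaling limits of a state at $x$ are vacuum states if its second
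order asymptotic correlation spectrum over $(x,x)$ has the shape dictated by
positivity of the energy. If that spectrum is empty, the scaling limit is
``classical'', i.e.\ all limit algebras are Abelian \cite[Thm.\ 4.4]{Ver}. He
also showed that the spectrum is not empty when a non-trivial Wightman field is
affiliated to the local algebras \cite[Thm.\ 5.1, Cor.\ 5.4]{Ver}. A Wightman
field thus removes one obstruction to the existence of a quantum theory in the
ultraviolet limit. Whether such a theory does exist is left undecided.

The question is of some consequence, since non-triviality of the scaling limit
is the input through which short distance analysis produces structural results.
The main example is Fredenhagen's theorem that the local von Neumann algebras
are of type III$_1$ \cite{Fre}, on which the determination of their isomorphism
class in \cite{BDF} depends. Fredenhagen assumes a non-trivial scaling limit for
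the Wightman functions of some field, and \cite[Prop.\ 6.4]{BV1} assumes one for
the net. Recent accounts still carry a hypothesis of this kind, see \cite{Yng}
and \cite[Thm.\ 32]{FR}. It has been verified for free fields \cite{BV2} and
related to phase space properties \cite{Bu2}, and under a phase space condition
the renormalization of pointlike fields can be recovered from the algebraic
scaling limit \cite{BDM}. It is not a consequence of the axioms for local nets
alone, as an example by Lutz shows (\cite{Lutz}, see also \cite{DM}). To our
knowledge it has remained open whether a theory of Wightman fields can have a
classical scaling limit.

We shall prove that this cannot happen in spacetime dimension $d\ge 3$. If a
non-trivial Wightman field is affiliated to the net, there are sets of scales,
of logarithmic density as close to one as we please, along which every scaling
limit is non-Abelian and carries the limit of the renormalized two-point
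function of the field (Thm.\ \ref{T:field}). The type III$_1$ property then
follows for every double cone, without further hypotheses (Thm.\ \ref{T:type}).

Let us indicate where the difficulty lies. Since the two-point function is
tempered, there are many scales $\l$ at which the field, averaged over a region
of diameter $\l$ and normalized to unit variance, creates from the vacuum a
vector with energy of order $\l^{-1}$. The scaling limit, however, is built from
uniformly bounded operators. It is conceivable that the normalized field takes a
huge value $M$ with probability $M^{-2}$ and is otherwise nearly zero. All its
bounded functions would then tend to multiples of the unit operator, although
the two-point function has a perfectly good limit. Neither the two-point
function nor its wavefront set can detect such behaviour. Our basic result,
Thm.\ \ref{T:tail}, rules it out. For every selfadjoint $A$ localized in a
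double cone of radius $r$, with $\|A\O\|=1$, it gives
\begin{equation}\label{intro}
 \langle\O,A^2\,1_{\{|A|>M\}}\O\rangle\ \le\
 C\,\frac{1+r\langle A\O,HA\O\rangle}{\sqrt{\log\log M}}\,,\qquad M\ge 3\,,
\end{equation}
where $\O$ is the vacuum vector, $H$ is the Hamiltonian, and $C$ depends only on
$d$.

The idea behind (\ref{intro}) is as follows. To a local event of very small
vacuum probability $p$ we attach a local observable which measures how far a
state is from producing that event. It is of order one when the event occurs and
of order $J=\log\log(1/p)$ in the vacuum. Owing to the spectrum condition, it
changes only by a bounded amount under bounded translations, on states of
bounded energy. In a state conditioned on the event, the expectation value of
this observable must therefore climb by $J$ as one moves away from the origin. A
concentration estimate shows that the climb is completed within a distance
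$\e^{6J}$. In two or more space dimensions such a profile has a Dirichlet
integral of order at least $J$, and this integral is controlled by the energy.

Several ingredients have well-known ancestors. The construction of the auxiliary
observable is a quantitative form of an analyticity argument familiar from
Borchers' work \cite{Bor}. The bound on the Dirichlet integral resembles the
inequality of \cite{HO} for electron densities and the estimates of \cite{Bu1}.
Concentration is obtained by Herbst's argument \cite{Led}, combined with the
usual bound on multiple commutators in spin systems \cite[Sec.\ 6.2.1]{BR}. The
final step towards the type of the local algebras follows \cite{Fre}.

The paper proceeds as follows. Section 2 contains our assumptions and two
estimates on expectation values of translated observables. In Section 3 we prove
(\ref{intro}). Section 4 applies it to scaling algebras and characterizes the
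nets with a classical scaling limit. Wightman fields and the type of the local
algebras are treated in Section 5, and Section 6 gives a summary and some open
points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the spatial variation of expectation values}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Throughout, $d\ge3$. By a {\it theory} we mean an inclusion-preserving map
$\cO\to\cA(\cO)$ from the bounded open subsets of Minkowski spacetime $\bR^d$ to
von Neumann algebras on a separable Hilbert space $\cH$, with the following
properties.
\\[6pt]
$(L)$ \ $\cA(\cO)$ and $\cA(\hat\cO)$ commute if $\cO$ and $\hat\cO$ are spacelike
separated.
\\[6pt]
$(SC)$ \ A continuous unitary representation $U$ of the proper orthochronous
Poincar\'e group acts covariantly on the net. The generators of the translations
$U(x)=\e^{iP_\mu x^\mu}$ have their joint spectrum in the closed forward
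lightcone $\overline V_+$.
\\[6pt]
$(V)$ \ There is a $U$-invariant unit vector $\O$, and every translation
invariant vector is a multiple of it.
\\[6pt]
{\it Notation.}\quad We write $\a_x={\rm Ad}\,U(x)$,
$\o=\langle\O,\,\cdot\,\O\rangle$ and $H=P_0$. The spectral measure of $H$ is
$E(\,\cdot\,)$, and $\langle\psi,H\psi\rangle$ stands for $\|H^{1/2}\psi\|^2$. We
put $|x|=|x^0|+|\vec x\,|$, so that $\cO_r=\{|x|<r\}$ is the double cone of
radius $r$. The letters $C,c$ denote positive constants which depend only on $d$
and may change from line to line. As they do not depend on the theory, an
estimate proved for one radius $r$ carries over to all radii by a change of the
unit of length.

For a test-function $h$ we put $\tilde h(p)=\int h(x)\e^{ip_\mu x^\mu}d^dx$ and
$B_h=\int h(x)\a_x(B)\,d^dx$, so that $B_h\O=\tilde h(P)B\O$. We fix a function
$f\in\cD(\cO_1)$ with $f\ge0$ and $\int f=1$. Since $\cos1>1/2$,
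\begin{equation}\label{flow}
 |\tilde f(p)|\ge 1/2\qquad\mbox{for } p\in\overline V_+,\ p_0\le1\,.
\end{equation}

Only two spatial directions will be used. We identify $a\in\bR^2$ with the
translation $(0,a^1,a^2,0,\ldots,0)$. The vectors invariant under these
translations are the multiples of $\O$. Indeed, the null sets of the joint
spectral measure of $P$ form a Lorentz invariant class, and for $p\ne0$ the
Lorentz transformations which map $p$ into $\{p_1=0\}$ have Haar measure zero. By
Fubini's theorem, $\{p_1=0\}\backslash\{0\}$ is a null set.

Given $B=B^*\in\cA(\cO_2)$ and a real $\g\in\cD(\bR^2)$, let
\begin{equation}
 B_f(a):=\a_a(B_f)\,,\qquad X(\g):=\int\g(a)B_f(a)\,d^2a\,.
\end{equation}
These operators are smooth in norm under translations, and we denote their
derivatives by $\d_\mu=i[P_\mu,\,\cdot\,]$. Since $B_f\in\cA(\cO_3)$, the
operator $B_f(a)$ commutes with $B_f(a')$ and with $\d_\mu B_f(a')$ when
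$|a-a'|\ge6$. For $X=X(\g)$ and $z\in\bC$, the operator $\e^{zX}$ is smooth in
norm as well. Hence it preserves the domains of $H$ and $H^{1/2}$, and
\begin{equation}\label{duh}
 \e^{zX}P_\mu\e^{-zX}=P_\mu+i\int_0^z\e^{tX}\d_\mu(X)\,\e^{-tX}dt
\end{equation}
holds on the domain of $H$, and as an identity of forms on the domain of
$H^{1/2}$.

Our first estimate says that spatial variation of an expectation value costs
energy.

\begin{Lemma}\label{L:grad}
Let $B=B^*\in\cA(\cO_2)$, let $\psi$ be a unit vector with
$\cE=\langle\psi,H\psi\rangle<\infty$, and put
$u(a)=\langle\psi,B_f(a)\psi\rangle$.
\\[6pt]
(a)\quad $\|\nabla u\|_{L^2(\bR^2)}\le C\,\|B\|\,\cE^{1/2}$.
\\[6pt]
(b)\quad If $\kappa>0$ and $\|(\a_x(B)-B)(1+H)^{-1/2}\|\le\kappa$ for all
$|x|\le13$, then $\|\nabla u\|_{L^2(\bR^2)}\le C\kappa\,(1+\cE)$.
\end{Lemma}
\begin{proof}
Let $\g\in\cD(\bR^2)$ be real with $\|\g\|_{L^2}=1$. Put $X=X(\g)$,
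$\psi_s=\e^{-isX}\psi$ and $q_\mu(s)=\langle\psi_s,P_\mu\psi_s\rangle$. By $(SC)$
we have $|q_k|\le q_0$ for $k=1,2$. By (\ref{duh}),
$q_k'(0)=-\int\g\,\partial_ku\,d^2a$, so it suffices to bound $|q_k'(0)|$.
Moreover,
\begin{equation}\label{second}
 q_\mu''(s)=-i\iint_{|a-a'|<6}\g(a)\g(a')\,
 \langle\psi_s,[B_f(a),\d_\mu B_f(a')]\psi_s\rangle\,d^2a\,d^2a'\,,
\end{equation}
and the integral of $|\g(a)\g(a')|$ over this domain is at most $36\pi$.
\\[6pt]
(a) The functions $q=q_0\pm q_k$ are non-negative on $\bR$ and satisfy
$|q''|\le C\|B\|^2$. Therefore $q'(0)^2\le 2C\|B\|^2q(0)\le 4C\|B\|^2\cE$.
Taking the difference of the two functions proves the claim.
\\[6pt]
(b) The commutator in (\ref{second}) does not change when $B_f(a)$ is replaced
by $B_f(a)-B_f(a+(12,0))$. After this replacement each of its two entries is a
translate of an operator $B_h$, where $h$ is real, ${\rm supp}\,h\subset\cO_{13}$,
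$\int h=0$ and $\|h\|_{L^1}\le C$. By hypothesis
$\|B_h(1+H)^{-1/2}\|\le C\kappa$. Hence
$$ |q_\mu''|\le K(1+q_0)\,,\qquad K=C\kappa^2\,. $$
The function $w(s)=2+q_0(s)+q_0(-s)$ obeys $w''\le Kw$ and $w'(0)=0$, so that
$w(s)\le w(0)\cosh(K^{1/2}s)$. It follows that $1+q_0(s)\le4(1+\cE)$ for
$|s|\le s_0:=K^{-1/2}$. Taylor's formula now gives
$$ s_0|q_k'(0)|\le|q_k(s_0)|+|q_k(0)|+2(1+\cE)\le7(1+\cE)\,, $$
which is the required bound.
\end{proof}

Next we consider averages over large annuli. We fix $g\in\cD(\bR^2)$ with
support in $\{1<|a|<2\}$, $g\ge0$ and $\int g=1$, and put
$g_L(a)=L^{-2}g(a/L)$. The point of part (a) below is that $\|D\|$ enters only
through its logarithm. Part (b) is an infrared bound of the kind known from the
cluster theorem of \cite{AHR}.

\begin{Prop}\label{P:conc}
(a)\quad Let $B=B^*\in\cA(\cO_2)$. Let $D\in\cA(\cO_1)$ satisfy $\|D\O\|\le1$ and
$\|D\|\le M$, where $M\ge1$. Then for all $L\ge4$,
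\begin{equation}\label{far}
 |\langle D\O,(X(g_L)-\o(B))D\O\rangle|\le C\,\|B\|\,(1+\log M)\,L^{-1/2}\,.
\end{equation}
(b)\quad For all $Z\in\cA(\cO_r)$ and $t>0$,
\begin{equation}\label{IR}
 \|E((0,t])Z\O\|\le C\,(rt)^{1/2}\,\|Z\|\,.
\end{equation}
\end{Prop}
\begin{proof}
We may assume $\|B\|=1$. For $L\ge1$ put $\g=g_L-g_{2L}$ and $Y=Y_L=X(\g)$. The
main step is to show that
\begin{equation}\label{expmom}
 \o(\e^{|Y_L|/\sigma})\le C\qquad\mbox{with}\quad\sigma=CL^{-1/2}\,.
\end{equation}
As $g_1-g_2$ has integral zero, it is the divergence of a compactly supported
smooth vector field $G$. Then $\g$ is the divergence of $L^{-1}G(a/L)$, whose
$L^2$-norm does not depend on $L$. Lemma \ref{L:grad}(a) therefore yields
\begin{equation}\label{YH}
 |\langle\psi,Y\psi\rangle|\le C\langle\psi,H\psi\rangle^{1/2}
\end{equation}
for every unit vector $\psi$. We apply this to
$\psi_s=\e^{sY}\O/\|\e^{sY}\O\|$, $s\in\bR$. This vector is annihilated by
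$$ \e^{sY}H\e^{-sY}=H+\sum_{n\ge1}\frac{s^n}{n!}\,({\rm ad}\,Y)^{n-1}(i\d_0Y)\,. $$
The term $n=1$ is skew-adjoint and drops out of the real part of the expectation
value. The $n$-th term is an integral over $a_1,\ldots,a_n$ of
$\g(a_1)\cdots\g(a_n)$ times a multiple commutator. That commutator vanishes
unless each $a_k$, $k\ge2$, lies within distance 6 of one of its predecessors,
which confines $a_k$ to a set of area at most $36\pi(k-1)$. Thus
$$ \|({\rm ad}\,Y)^{n-1}(\d_0Y)\|\le C^n(n-1)!\,\|\g\|_{L^1}\|\g\|_\infty^{n-1}
 \le C^nn!\,L^{-2(n-1)}\,, $$
and we obtain $\langle\psi_s,H\psi_s\rangle\le Cs^2L^{-2}$ for $|s|\le cL^2$. In
this range (\ref{YH}) gives
$$ \Big|\frac{d}{ds}\log\o(\e^{2sY})\Big|=2|\langle\psi_s,Y\psi_s\rangle|
 \le C|s|/L\,. $$
Integration from $0$ to $\pm cL^{1/2}$ proves (\ref{expmom}).

We also note that $X(g_L)\O=\tilde g(LP_1,LP_2)B_f\O$ tends to $\o(B)\O$ as
$L\to\infty$, because the joint kernel of $P_1$ and $P_2$ is $\bC\O$. Hence
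\begin{equation}\label{tele}
 (X(g_L)-\o(B))\O=\sum_{k\ge0}Y_{2^kL}\O\,.
\end{equation}
(a) For $L\ge4$ the operator $D$ commutes with $X(g_L)$ and $Y_L$. From the
elementary inequality $y\le t+\sigma\e^{(y-t)/\sigma}$, taken with
$t=2\sigma\log M$, we get
$$ |\langle D^*D\O,Y_L\O\rangle|\le\langle D\O,|Y_L|D\O\rangle
 \le t+\sigma M^2\e^{-t/\sigma}\o(\e^{|Y_L|/\sigma})\le C(1+\log M)L^{-1/2}. $$
Summation according to (\ref{tele}) gives (\ref{far}).
\\[6pt]
(b) It is enough to treat $r=2$, $Z=B$ and $t\le1/2$. By (\ref{expmom}) we have
$\|Y_L\O\|\le CL^{-1/2}$, so (\ref{tele}) implies
$$ \|\tilde g(LP_1,LP_2)\tilde f(P)(B-\o(B))\O\|\le CL^{-1/2}\,. $$
For $L=1/(2t)$ both functions of $P$ have modulus at least $1/2$ on the part of
$\overline V_+$ where $p_0\le t$. This proves (\ref{IR}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The vacuum distribution of local observables}
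%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now come to the estimate on which everything else depends. The symbol
$1_{\{\ldots\}}$ denotes spectral projections.

\begin{Thm}\label{T:tail}
There is a constant $C$, depending only on $d\ge3$, with the following property.
In every theory satisfying $(L)$, $(SC)$ and $(V)$, one has for all $r>0$, all
$A=A^*\in\cA(\cO_r)$ and all $M\ge3$
\begin{equation}\label{tail}
 \o\big(A^2\,1_{\{|A|>M\|A\O\|\}}\big)\ \le\
 C\,\frac{\langle A\O,(1+rH)A\O\rangle}{\sqrt{\log\log M}}\,.
\end{equation}
\end{Thm}

The proof requires two auxiliary results. The first is a form of the
two-constants theorem.

\begin{Lemma}\label{L:two}
Let $F(z)=\langle\phi,U(z)\phi'\rangle$, $z\in\bR^d+i\overline V_+$, where
$\|\phi\|,\|\phi'\|\le1$. Suppose that the mean value of $|F|^2$ over $\cO_1$ is
at most $2\ve$. Then
$$ |F(x+i\b e_0)|\le C\,\ve^{c\b^d}\qquad\mbox{for } |x|\le14,\ 0<\b\le1\,, $$
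where $e_0=(1,0,\ldots,0)$.
\end{Lemma}
\begin{proof}
Choose a basis $v_1,\ldots,v_d\in V_+$ of $\bR^d$ such that $\sum v_j$ is a
multiple of $e_0$ and $\sum|v_j|<1$. The function
$G(\zeta)=F(\sum\zeta_jv_j)$ is holomorphic on a product of upper half-planes,
and continuous and bounded by 1 on its closure. Hence $\log|G(\zeta)|$ is at
most the iterated Poisson integral of its boundary values. At the point
corresponding to $x+i\b e_0$, each of the $d$ Poisson kernels is at least $c\b$
on $[-1,1]$. Since $\log|G|\le0$, it follows that $\log|F(x+i\b e_0)|$ is at
most $c\b^d$ times the mean of $\log|G|^2$ over $[-1,1]^d$. By Jensen's
inequality this mean is at most $\log(C\ve)$.
\end{proof}

The second result supplies the observable described in the Introduction. Note
that the constants in it do not depend on $J$.

\begin{Lemma}\label{L:level}
Let $J\ge1$ be an integer, and let $\Pi\in\cA(\cO_1)$ be a projection with
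$\o(\Pi)\le\exp(-\e^{J+1})$. Then there is $T\in\cA(\cO_2)$ with $0\le T\le J$
such that
\\[6pt]
($\a$)\quad $\o(T)\ge J-1$,
\\[6pt]
($\b$)\quad $\|T\Pi\|\le C$,
\\[6pt]
($\g$)\quad $\|(\a_x(T)-T)(1+H)^{-1/2}\|\le C$ for all $|x|\le13$.
\end{Lemma}
\begin{proof}
Put
$$ R:=\frac12\,\Pi+\frac1{2\,{\rm vol}(\cO_1)}\int_{\cO_1}\a_y(\Pi)\,d^dy
 \ \in\ \cA(\cO_2)\,, $$
and define, with $\ve_j=\exp(-\e^j)$,
$$ Q_j:=1_{\{R\le\ve_j\}}\quad(1\le j\le J)\,,\qquad T:=\sum_{j=1}^JQ_j\,. $$
Since $\o(R)=\o(\Pi)$, we have $\o(1-Q_j)\le\o(\Pi)/\ve_j\le\exp(-\e^J)$, and
this gives ($\a$). From $\Pi\le2R$ we get $\|\Pi Q_j\|^2\le2\ve_j$, and this
gives ($\b$).

To prove ($\g$), we show that complex translations nearly preserve the value of
$T$. Let $\phi,\phi'$ be unit vectors and
$F(z)=\langle Q_j\phi,U(z)\Pi\phi'\rangle$. For real $y$ one has
$|F(y)|^2\le\langle Q_j\phi,\a_y(\Pi)Q_j\phi\rangle$, so the mean of $|F|^2$
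over $\cO_1$ is at most $2\|Q_jRQ_j\|\le2\ve_j$. By Lemma \ref{L:two},
$$ \|Q_jU(x+i\b e_0)\Pi\|\le C\exp(-c\b^d\e^j)\,,\qquad|x|\le14,\ 0<\b\le1\,. $$
We keep this value of $c$ fixed. Now let $z=x+i\b e_0$ with $|x|\le13$. Because
$U(z)\a_y(\Pi)=U(z+y)\Pi U(-y)$, the same bound holds for $\|Q_jU(z)R\|$. As
$1-Q_l$ is the product of $R$ and an operator of norm at most $\ve_l^{-1}$, we
conclude that
\begin{equation}\label{band}
 \|Q_jU(z)(1-Q_l)\|\le C\exp(\e^l-c\b^d\e^j)\,,\qquad 1\le j,l\le J\,.
\end{equation}
The same is true with $U(z)^*=U(-x+i\b e_0)$ in place of $U(z)$.

Set $Q_0=1$ and $Q_{J+1}=0$. Then $F_j=Q_j-Q_{j+1}$ is the spectral projection
of $T$ for the value $j$, and
$$ [T,U(z)]=\sum_m m\,U_m\,,\qquad U_m:=\sum_lF_{l+m}U(z)F_l\,, $$
where $\|U_m\|=\max_l\|F_{l+m}U(z)F_l\|\le1$. Let $m_0$ be the least positive
integer with $c\b^d\e^{m_0}\ge2\e$, so that $m_0\le C\log(2/\b)$. For $m\ge m_0$
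we use $F_{l+m}\le Q_{l+m}$ and $F_l\le1-Q_{l+1}$. The exponent in (\ref{band})
is then
$$ \e^{l+1}-c\b^d\e^{l+m}\le\e^{l+1}(1-2\e^{m-m_0})\le-\e^{m-m_0}\,. $$
Treating negative $m$ by passing to adjoints, we find
$\|U_m\|\le C\exp(-\e^{|m|-m_0})$ for $|m|\ge m_0$. Consequently
$$ \|[T,U(z)]\|\le Cm_0^2\le C\log^2(2/\b)\,. $$
Finally, we have the identity
$$ (\a_x(T)-T)\,\e^{-\b H}=U(x)[T,U(-x+i\b e_0)]-[T,U(i\b e_0)]\,. $$
With $\b=2^{-n}$ it yields $\|(\a_x(T)-T)E([0,2^n])\|\le C(1+n)^2$ for all
$n\ge0$. A dyadic decomposition of the spectrum of $H$ now proves ($\g$), since
$\sum(1+n)^22^{-n/2}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tail}]
We may assume that $r=1$, that $\psi=A\O$ is a unit vector, and that
$\cE=\langle\psi,H\psi\rangle$ is finite. For integers $J\ge1$ put
$$ M_J=\exp(\e^{J+1})\,,\qquad\Pi_J=1_{\{|A|>M_J\}}\,,\qquad
 m(J)=\|\Pi_J\psi\|^2=\o(A^2\Pi_J)\,. $$
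Fix $J$. Chebyshev's inequality gives $\o(\Pi_J)\le M_J^{-2}$, so Lemma
\ref{L:level} applies to $\Pi_J$. Let $T$ be the resulting operator. We use the
notation of Section 2 with $B=T$, and set
$$ u(a)=\langle\psi,T_f(a)\psi\rangle\,,\qquad
 \bar u(L)=\int g_L(a)u(a)\,d^2a=\langle\psi,X(g_L)\psi\rangle\,. $$
We estimate $\bar u$ near the origin, far from it, and in between.

By ($\b$), $T$ differs from $(1-\Pi_J)T(1-\Pi_J)$ by an operator of norm at most
$C$. Hence $\langle\psi,T\psi\rangle\le J(1-m(J))+C$. Together with ($\g$) this
gives
\begin{equation}\label{inner}
 \bar u(1)\le J(1-m(J))+C(1+\cE)\,.
\end{equation}

Now take $L=\e^{6J}$ and $D=(1-\Pi_{2J})A$. The operator $X(g_L)$ is positive and
commutes with $A$, so that $\bar u(L)\ge\langle D\O,X(g_L)D\O\rangle$. We have
$\|D\O\|^2=1-m(2J)$ and $\|D\|\le M_{2J}$. Thus Prop.\ \ref{P:conc}(a) and ($\a$)
imply
\begin{equation}\label{outer}
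 \bar u(L)\ge(J-1)(1-m(2J))-CJ\e^{2J}\e^{-3J}\ge J(1-m(2J))-C\,.
\end{equation}

For the intermediate scales we write $\bar u(\ell)=\int g(a)u(\ell a)\,d^2a$ and
obtain
$$ |\ell\,\bar u'(\ell)|^2\le C\int_{\ell<|a|<2\ell}|\nabla u|^2\,d^2a\,. $$
We integrate with respect to $d\ell/\ell$ and use the Cauchy--Schwarz
inequality. By Lemma \ref{L:grad}(b), which applies because of ($\g$), the result
is
\begin{equation}\label{middle}
 |\bar u(L)-\bar u(1)|\le C(\log L)^{1/2}\|\nabla u\|_{L^2}\le CJ^{1/2}(1+\cE)\,.
\end{equation}

Comparison of (\ref{inner}), (\ref{outer}) and (\ref{middle}) shows that
$$ m(J)-m(2J)\le C(1+\cE)J^{-1/2}\,. $$
We add these inequalities for $J,2J,4J,\ldots$ and use that $m$ vanishes for
large arguments. This gives $m(J)\le C(1+\cE)J^{-1/2}$. If $M\ge M_1$, the
largest $J$ with $M_J\le M$ satisfies $3J\ge\log\log M$, and (\ref{tail})
follows. For $3\le M<M_1$ it holds upon enlarging $C$.
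\end{proof}

\noindent
{\it Remark.} The theorem is false for $d=2$. Let $\phi$ be the free massive
scalar field and $f_\l(x)=\l^{-2}f(x/\l)$. The variance $\sigma_\l^2$ of
$\phi(f_\l)$ diverges logarithmically as $\l\to0$, while
$[\phi(f_\l),[H,\phi(f_\l)]]$ is a number of order $\l^{-1}$. For any real
$F\in\cD(\bR)$, the operators $A_\l=F(\phi(f_\l)/\sigma_\l)$ therefore satisfy
$\l\langle A_\l\O,HA_\l\O\rangle\to0$. Their vacuum distribution does not depend
on $\l$, and it violates (\ref{tail}) if $F$ is a bump function supported far
enough from the origin.
\\[6pt]
We shall use Theorem \ref{T:tail} through a statement about the real subspaces
$$ \cK(\cO):=\overline{\{A\O:A=A^*\in\cA(\cO)\}}\,. $$
By definition, their elements can be approximated with local operators. The
content of the next result is that the norm needed for this depends only on the
energy and on the accuracy.

\begin{Cor}\label{C:approx}
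For all $\cE,\ve>0$ there is a number $M=M(d,\cE,\ve)$ with the following
property. If $\cO\subset\cO_r$ and $\psi\in\cK(\cO)$ satisfies
$\langle\psi,(1+rH)\psi\rangle\le\cE$, then there is
$B=B^*\in\cA(\cO+\cO_{\ve r})$ with
$$ \|B\O-\psi\|\le\ve\,,\qquad\|B\|\le M\,,\qquad\|\a_x(B)-B\|\le M|x|/r\,. $$
\end{Cor}
\begin{proof}
Let $r=1$ and $h(x)=\tau^{-d}f(x/\tau)$. On $\overline V_+$ one has
$|1-\tilde h(p)|^2\le2\tau p_0$. We can thus fix $\tau\le\min(1,\ve/2)$,
depending only on $\cE$ and $\ve$, such that $\|\tilde h(P)\psi-\psi\|\le\ve/4$.
Approximate $\psi$ by $A'\O$ with $A'$ selfadjoint in $\cA(\cO)$, and put
$A=A'_h$. Since $H^{1/2}\tilde h(P)$ is bounded and $|\tilde h|\le1$, we can
achieve $\|A\O-\psi\|\le\ve/2$ and $\langle A\O,(1+H)A\O\rangle\le\cE+1$. By
Theorem \ref{T:tail} there is $M'=M'(d,\cE,\ve)$ such that
$B'=A\,1_{\{|A|\le M'\}}$ satisfies $\|(B'-A)\O\|\le\ve/4$. Then $B=B'_h$ has the
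stated properties, with $M=CM'/\tau$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scaling limits in algebraic quantum field theory}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We recall the notions of \cite{BV1} in the form used in \cite[Sec.\ 4]{Ver}. By
translation invariance it suffices to consider the origin. The local scaling
algebra $\underline\cA(\cO)$ consists of the bounded functions
$\l\mapsto\Au_\l\in\cA(\l\cO)$, $\l>0$, which vanish for large $\l$ and satisfy
\begin{equation}\label{cont}
 \sup_\l\|\a_{\l x}(\Au_\l)-\Au_\l\|\to0\qquad\mbox{as } x\to0\,.
\end{equation}
With pointwise operations and the supremum norm, these algebras generate a
$C^*$-algebra $\underline\cA$. A {\it scaling limit state} $\o_0$ is a weak-*
limit point, for $\l\to0$, of the states $\Au\mapsto\o(\Au_\l)$. If $\Sigma$ is a
set of scales accumulating at 0 and $\l$ is restricted to $\Sigma$, we speak of a
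scaling limit state {\it along} $\Sigma$. Such states exist by compactness.

Let $(\pi_0,\cH_0,\O_0)$ be the GNS representation of $\o_0$. The algebras
$\cA_0(\cO)=\pi_0(\underline\cA(\cO))$ form a local net. It is covariant under a
continuous unitary group of translations $U_0(x)$ which fixes $\O_0$ and obeys
the spectrum condition \cite{BV1}. As in \cite{Ver}, the theory is said to have a
{\it classical scaling limit} if $\cA_0=\pi_0(\underline\cA)$ is Abelian for
every $\o_0$.

The following proposition allows us to take scaling limits of localized
vectors, although no bound on the operators creating them is given.

\begin{Prop}\label{P:limit}
Let $\o_0$ be a scaling limit state along $\Sigma\subset(0,1]$. Let
$\psi_\l\in\cK(\l\cO)$, $\l\in\Sigma$, be vectors orthogonal to $\O$ with
$$ \sup_{\l\in\Sigma}\,\langle\psi_\l,(1+\l H)\psi_\l\rangle<\infty\,. $$
To each such family one can assign a vector $\psi_0\in\cH_0$ so that the following
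holds.
\\[6pt]
(a)\quad For any two families, with the limit taken along the subnet defining
$\o_0$,
$$ \langle\psi_0,U_0(x)\psi_0'\rangle=\lim\,\langle\psi_\l,U(\l x)\psi'_\l\rangle\,. $$
(b)\quad $\psi_0$ lies in the closure of $\{B\O_0:B=B^*\in\cA_0(\hat\cO)\}$
whenever $\hat\cO\supset\overline\cO$.
\\[6pt]
(c)\quad $\psi_0$ is orthogonal to all $U_0$-invariant vectors.
\\[6pt]
(d)\quad If $\psi_0\ne0$, then $\cA_0$ is not Abelian.
\end{Prop}
\begin{proof}
Given $\ve>0$, apply Cor.\ \ref{C:approx} to each $\psi_\l$, with $r$ a fixed
multiple of $\l$. Call the resulting operators $\Bu^\ve_\l$, and put
$\Bu^\ve_\l=0$ for $\l\notin\Sigma$. Then $\Bu^\ve$ is a selfadjoint element of
$\underline\cA$, it belongs to $\underline\cA(\hat\cO)$ for small $\ve$, and
\begin{equation}\label{uniform}
 \sup_{\l\in\Sigma}\|\Bu^\ve_\l\O-\psi_\l\|\le\ve\,.
\end{equation}
Hence $\|\pi_0(\Bu^\ve-\Bu^{\ve'})\O_0\|\le\ve+\ve'$, and we may define
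$\psi_0=\lim_{\ve\to0}\pi_0(\Bu^\ve)\O_0$. Statements (a) and (b) follow from
(\ref{uniform}). The functions in (a) are equicontinuous, so the convergence is
locally uniform in $x$.

By (\ref{uniform}) and (\ref{IR}), the quantity
$\eta(t)=\sup_{\l\in\Sigma}\|E([0,t/\l])\psi_\l\|$ tends to 0 as $t\to0$. Here we
have used that $E(\{0\})\psi_\l=0$. From (a) we get, for all $\tau,t>0$,
$$ \Big\|\frac1{2\tau}\int_{-\tau}^\tau U_0(se_0)\psi_0\,ds\Big\|
 =\lim\Big\|\frac{\sin(\tau\l H)}{\tau\l H}\,\psi_\l\Big\|
 \le\eta(t)+\frac{\sup_\l\|\psi_\l\|}{\tau t}\,. $$
Letting first $\tau\to\infty$ and then $t\to0$ proves (c).

Suppose that $\cA_0$ is Abelian. Then $\langle B\O_0,U_0(x)B\O_0\rangle$ is even
in $x$ for every selfadjoint $B\in\cA_0$. Its Fourier transform is therefore
supported in $\overline V_+\cap-\overline V_+=\{0\}$. Thus $U_0$ is trivial, and
(c) forces $\psi_0=0$. This proves (d).
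\end{proof}

We can now characterize the theories with a classical scaling limit. Define
$$ \cE(r):=\inf\{\langle\psi,H\psi\rangle:\psi\in\cK(\cO_r),\ \psi\perp\O,\
 \|\psi\|=1\}\,, $$
with $\inf\emptyset=\infty$. This is the least energy of a normalized excitation
created by an observable in $\cO_r$, regardless of the norm of that observable.
The uncertainty principle suggests that it is of order $1/r$.

\begin{Thm}\label{T:crit}
A theory satisfying $(L)$, $(SC)$ and $(V)$ in dimension $d\ge3$ has a classical
scaling limit if and only if $r\,\cE(r)\to\infty$ as $r\to0$.
\end{Thm}
\begin{proof}
If $r\,\cE(r)$ stays bounded along a sequence $\Sigma$ tending to 0, there are
unit vectors $\psi_\l\in\cK(\l\cO_1)$ to which Prop.\ \ref{P:limit} applies.
Then $\|\psi_0\|=1$, and every scaling limit along $\Sigma$ is non-Abelian.

Conversely, let some $\cA_0$ be non-Abelian. Then $\cH_0\ne\bC\O_0$, so some
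selfadjoint $\Au\in\underline\cA(\cO_R)$ has positive variance in $\o_0$. By
(\ref{cont}) this remains true after smoothing $\Au$ over a small neighbourhood
of the identity in the translation group. We may thus assume that
$\|\l H\Au_\l\O\|$ is bounded. Along a suitable sequence $\l\to0$, the vectors
$(\Au_\l-\o(\Au_\l))\O\in\cK(\cO_{R\l})$ have norms bounded away from zero.
Hence $\l\,\cE(R\l)$ is bounded along that sequence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wightman fields and the type of the local algebras}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We now add the assumption that the theory contains a pointlike field, in the
same sense as in \cite[Sec.\ 5]{Ver}.
\\[6pt]
$(W)$ \ The vector $\O$ is cyclic for $\cA(\cO)$ whenever $\cO\ne\emptyset$. There
is a tempered Wightman field $\Phi=(\Phi_1,\ldots,\Phi_n)$ with hermitean
components \cite{SW}, defined on a dense domain containing $\O$ and transforming
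under $U$ as a scalar or tensor field. For real $h\in\cD(\cO,\bR^n)$, the closure
of $\Phi(h)$ is affiliated to $\cA(\cO)$. Finally, $\Phi(h)\O\notin\bC\O$ for
some $h$.
\\[6pt]
The first requirement is the Reeh--Schlieder property, which holds for every net
generated by Wightman fields with cyclic vacuum. By $(L)$ it implies that $\O$ is
also separating for the local algebras. We do not require that $\Phi$ generates
the net; it could, for instance, be the energy-momentum tensor. After subtracting
a constant we may suppose that $\Phi(h)\O\perp\O$ for all $h$.

If $h\in\cD(\cO,\bR^n)$, then affiliation and symmetry of $\Phi(h)$ imply that
$\langle B\O,\Phi(h)\O\rangle$ is real for every selfadjoint $B\in\cA(\cO)'$. For
a cyclic and separating $\O$, the vectors with this property are exactly those in
$\cK(\cO)$ \cite{RvD}. Therefore
\begin{equation}\label{inK}
 \Phi(h)\O\in\cK(\cO)\,,\qquad h\in\cD(\cO,\bR^n)\,.
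\end{equation}

The scales at which we shall take limits are selected by the two-point function
alone. By the Bochner--Schwartz theorem there is a tempered positive measure
$\rho\ne0$ on $\overline V_+$ such that
$\sum_j\|\Phi_j(h)\O\|^2=\int|\tilde h|^2d\rho$ for all scalar test-functions
$h$. Put $\nu(t)=\rho(\{p_0\le t\})$, and fix $N>0$ with $\nu(t)=O(t^N)$ as
$t\to\infty$. For $b>N$ we define
\begin{equation}
 \Sigma_b:=\big\{2^{-k}:k\in\bN,\ 0<\nu(2^{k+l})\le2^{bl}\nu(2^k)\ \mbox{for all }
 l\in\bN\big\}\,.
\end{equation}
With $h_\l(x)=\l^{-d}h(x/\l)$, the renormalized field vectors are
\begin{equation}
 \psi_\l(h):=\nu(1/\l)^{-1/2}\,\Phi(h_\l)\O\,,\qquad\l\in\Sigma_b\,,\
 h\in\cS(\bR^d,\bC^n)\,.
\end{equation}

\begin{Thm}\label{T:field}
Suppose that $d\ge3$ and that the theory satisfies $(L)$, $(SC)$, $(V)$ and $(W)$.
Then it does not have a classical scaling limit. More precisely, let $b>N$.
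\\[6pt]
(a)\quad The set of $k\in\bN$ with $2^{-k}\in\Sigma_b$ has lower density at least
$1-N/b$.
\\[6pt]
(b)\quad For every scaling limit state along $\Sigma_b$, the algebra $\cA_0$ is
non-Abelian. There is a non-zero $\cH_0$-valued tempered distribution
$h\mapsto\psi_0(h)$ with
\begin{equation}\label{twopt}
 \langle\psi_0(h),\psi_0(h')\rangle=\lim\,\langle\psi_\l(h),\psi_\l(h')\rangle\,.
\end{equation}
It is covariant under $U_0$ and orthogonal to the $U_0$-invariant vectors. For
$h\in\cD(\cO,\bR^n)$, the vector $\psi_0(h)$ lies in the closure of
$\{B\O_0:B=B^*\in\cA_0(\cO)\}$.
\end{Thm}
\begin{proof}
(a) This is a rising sun argument. The numbers $y_k=\log_2\nu(2^k)$ are finite
and non-decreasing from some $k_0$ on, and $y_k\le Nk+{\rm const}$. Call
$k\ge k_0$ bad if $y_{k+l}-y_k>bl$ for some $l\ge1$. Given $K$, cover the bad
integers in $[k_0,K)$ by disjoint intervals $[k,k+l)$ of this kind, starting each
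time at the least bad integer not yet covered. Let $\ell$ be the total length of
these intervals within $[k_0,K)$, and let $\ell'\ge0$ be the length by which the
last one extends beyond $K$. Adding the increments of $y$ gives
$$ b(\ell+\ell')\le y_{K+\ell'}-y_{k_0}\le N(K+\ell')+{\rm const}\,. $$
Since $b>N$, it follows that $\ell\le NK/b+{\rm const}$, as claimed.
\\[6pt]
(b) Decompose $\overline V_+$ into the set $\{\l p_0\le1\}$ and the shells
$\{2^{l-1}<\l p_0\le2^l\}$. The definition of $\Sigma_b$ then gives
\begin{equation}\label{temp}
 \langle\psi_\l(h),(1+\l H)\psi_\l(h)\rangle\le{\rm const}\cdot
 \sup_p\,(1+|p|)^{b+2}|\tilde h(p)|^2\,,
\end{equation}
uniformly in $\l\in\Sigma_b$. In view of (\ref{inK}), Prop.\ \ref{P:limit} applies
to $\psi_\l(h)$ for every real $h$ of compact support, and defines $\psi_0(h)$.
By Prop.\ \ref{P:limit}(a) and (\ref{temp}), this assignment is linear and
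translation covariant, and it extends to a tempered distribution satisfying
(\ref{twopt}). Let $f^{(j)}$ be the test-function whose $j$-th component is $f$
and whose other components vanish. By (\ref{flow}),
$$ \sum_j\|\psi_\l(f^{(j)})\|^2=\nu(1/\l)^{-1}\int|\tilde f(\l p)|^2\,d\rho(p)
 \ge\frac14\,. $$
Hence $\psi_0\ne0$. The remaining statements follow from parts (b), (c) and (d)
of Prop.\ \ref{P:limit}.
\end{proof}

\noindent
{\it Remark.} The scaling algebra of \cite{BV1} is smaller than the one used
here, because continuity as in (\ref{cont}) is also required for Lorentz
transformations. Theorem \ref{T:field} holds for that algebra as well. By
(\ref{temp}) and covariance of $\Phi$, the vectors $\psi_\l(h)$ are continuous
under Lorentz transformations, uniformly in $\l\in\Sigma_b$. One may therefore
smooth the operators $\Bu^\ve_\l$ over a small neighbourhood of the identity in
the Lorentz group while keeping (\ref{uniform}), with $2\ve$ in place of $\ve$.
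The proofs are otherwise unchanged.
\\[6pt]
We turn to the local von Neumann algebras. Since they need not be factors, we say
that $\cM$ is {\it of type III$_1$} if, for every normal state on $\cM$ with
support projection $e$, the modular operator of that state on $e\cM e$ has
spectrum $[0,\infty)$. For factors on a separable Hilbert space this is Connes'
type III$_1$ \cite{Con}.

Let $W=\{x^1>|x^0|\}$ and $W'=-W$. We say that a bounded region $\cO$ {\it has an
edge} if, after a Poincar\'e transformation of $\cO$, the following holds: for all
compact sets $K\subset W$ and $K'\subset W'$ and all sufficiently small $\l>0$,
the set $\l K$ is contained in $\cO$ and $\l K'$ is spacelike to $\cO$. Every
double cone has an edge. So does the domain of dependence of any bounded region
with $C^1$ boundary in a spacelike hyperplane.

\begin{Thm}\label{T:type}
Under the assumptions of Theorem \ref{T:field}, $\cA(\cO)$ is of type III$_1$ for
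every bounded region $\cO$ which has an edge, and in particular for every double
cone.
\end{Thm}
\begin{proof}
Fix $b>N$, a scaling limit state along $\Sigma_b$, and numbers $\mu>0$ and
$\ve>0$. The symbol $O(\ve)$ will denote bounds whose constants depend only on
$\mu$.

The limit (\ref{twopt}) is tempered, positive, Poincar\'e covariant and local. It
obeys the spectrum condition and has no weight at $p=0$. It is therefore the
two-point function of a generalized free field, whose one-particle space $\cH_1$
is the closure of the range of $\psi_0$. The theorem of Bisognano and Wichmann
\cite{BW} for this field, restricted to $\cH_1$, says the following. The closure
$S$ of the map $\psi_0(h)\mapsto\psi_0(\bar h)$, $h\in\cD(W,\bC^n)$, has a polar
decomposition $S=J_1\Delta_1^{1/2}$ in which $\Delta_1^{it}$ represents the boosts
preserving $W$. The adjoint $S^*=J_1\Delta_1^{-1/2}$ is the closure of the
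corresponding map for $W'$.

The boosts dilate the generator of a lightlike translation, which is positive and
non-zero on $\cH_1$. On the orthogonal complement of its kernel, its logarithm
and $\log\Delta_1$ thus obey Weyl relations. Hence $\Delta_1$ has spectrum
$[0,\infty)$. Choose a unit vector $\eta$ whose $\Delta_1$-spectrum is so close to
$\mu$ that $\|S\eta-\mu S^*\eta\|<\ve$. Approximating $\eta$ in the graph norms of
$S$ and $S^*$, we find $h\in\cD(W,\bC^n)$ and $h'\in\cD(W',\bC^n)$ with
\begin{equation}\label{eigen}
 \|\psi_0(h)\|>1-\ve\,,\quad\|\psi_0(h)-\psi_0(h')\|<\ve\,,\quad
 \|\psi_0(\bar h)-\mu\,\psi_0(\bar h')\|<\ve\,.
\end{equation}
By (\ref{twopt}), the same inequalities hold for $\psi_\l$ along a sequence
$\l\to0$ in $\Sigma_b$.

Now apply Cor.\ \ref{C:approx} to the vectors belonging to the real and imaginary
parts of $h$ and $h'$, with an accuracy so high that the enlarged supports stay
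within compact subsets of $W$ and $W'$. Put $\cM=\cA(\cO)$. For small $\l$ in our
sequence we obtain $A_\l\in\cM$ and $B_\l\in\cM'$ such that the relations
\begin{equation}\label{AB}
 \|A_\l\xi\|\ge1-O(\ve)\,,\quad\|(A_\l-B_\l)\xi\|=O(\ve)\,,\quad
 \|(A_\l^*-\mu B_\l^*)\xi\|=O(\ve)
\end{equation}
hold for $\xi=\O$. These operators lie in $\cA(\cO_{R\l})$ for some fixed $R$,
and their norms are bounded independently of $\l$.

The bound on the norms allows us to replace $\O$ by any other unit vector
(cf.\ \cite{Rob}). Indeed, let $Z_\l\in\cA(\cO_{R\l})$ be uniformly bounded. By
(\ref{IR}), $(Z_\l-\o(Z_\l))\O\to0$ weakly. Since $\cA(\cO_1)'\O$ is dense, it
follows that $Z_\l-\o(Z_\l)\to0$ in the weak operator topology. We apply this to
$Z^*Z$, where $Z$ is any of the three operators in (\ref{AB}). It shows that
(\ref{AB}) holds for any given unit vector $\xi$ once $\l$ is small enough.

Consider a normal state on $\cM$ with support $e$. As $\cM$ has a separating
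vector, the state is induced by a unit vector $\xi=e\xi$. Let $\Delta$ be its
modular operator on the closure of $e\cM e\,\xi$. Choose $A=A_\l$ and $B=B_\l$
satisfying (\ref{AB}) for this $\xi$, and put $\chi=eA\xi$. Because
$(1-e)B\xi=0$, we have $\|\chi\|\ge1-O(\ve)$. For $Z\in e\cM e$,
$$ \langle\Delta^{1/2}Z\xi,\Delta^{1/2}\chi\rangle=\langle A^*\xi,Z^*\xi\rangle\,,
 \quad\langle B^*\xi,Z^*\xi\rangle=\langle Z\xi,B\xi\rangle\,,\quad
 \langle Z\xi,A\xi\rangle=\langle Z\xi,\chi\rangle\,. $$
Together with (\ref{AB}), these identities give
$$ |\langle\Delta^{1/2}Z\xi,\Delta^{1/2}\chi\rangle-\mu\langle Z\xi,\chi\rangle|
 \le O(\ve)\,\|(1+\Delta)^{1/2}Z\xi\|\,. $$
The vectors $Z\xi$ form a core for $\Delta^{1/2}$, so
$\|(\Delta-\mu)(1+\Delta)^{-1/2}\chi\|=O(\ve)$. As $\ve$ was arbitrary, $\mu$
belongs to the spectrum of $\Delta$. This holds for every $\mu>0$, and the
theorem follows.
\end{proof}

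%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and outlook}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In three or more dimensions, locality and positivity of the energy force a local
observable whose fluctuations have bounded energy to fluctuate with a probability
bounded away from zero. This turns information about the two-point function into
information about bounded operators. As a result, the short distance
singularities of a Wightman field, which by \cite{Ver} are always visible in the
asymptotic correlation spectrum, also survive in the scaling limit. A theory with
a classical scaling limit can contain no non-trivial tempered field, and no
separate scaling hypothesis is needed for the type III$_1$ property.

Some questions are not answered by our method. We obtain a limit net and a limit
of the two-point function, but we do not prove convergence of the higher
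renormalized Wightman functions; the decay in (\ref{tail}) is far too slow for
that, and it is presumably not optimal. We also make no assertion about
uniqueness or dilation invariance of the limit. In two dimensions Theorem
\ref{T:tail} fails, and we do not know whether Theorem \ref{T:field} remains
true.

It would be desirable to have a version of Theorem \ref{T:field} on curved
spacetimes, with the microlocal spectrum condition in place of $(SC)$. This would
show that the tangent space theories of \cite{HNS,FH} are non-trivial. Our proof
uses translations over distances much larger than the localization region of the
observables, and a substitute for them would have to be found.

\end{document}
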